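# A short proof of Johnson's bound on the stable genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson proved that Heegaard splittings of genera $p$ and $q$ have a common stabilization of genus at most $(p+q+c)/2$, where $c$ counts certain inflection points in the graphic of two Morse functions. We give a short proof. The splitting of a Morse function is characterized by an open condition, and it is unique because two graphs in a 3-manifold can be made disjoint. This replaces both the theory of amalgamation and the analysis of one-parameter families of gradient fields.

## 1. The theorem and its earlier proofs

Let $M$ be a closed, connected, orientable smooth 3-manifold. We record a Heegaard splitting by its first handlebody, so isotopies of splittings respect the two sides. Morse functions may have repeated critical values.

Rearranging the handles of a Morse function $f$ gives a function with the same critical points, sharing a gradient-like field with $f$, which has a regular sublevel set $H$ containing exactly the critical points of index 0 and 1 [Mi, §4]. We say that $f$ *represents* the Heegaard splitting given by $H$. This is the amalgamation used in [J1]. Every splitting is represented by a function that needs no rearranging.

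Stable maps $M\to\mathbb R^2$ are open and dense. At a singular point such a map has, in suitable source and target coordinates, the form $(u,x,y)\mapsto(u,v)$ with
$$v=x^2+y^2,\qquad v=x^2-y^2,\qquad\text{or}\qquad v=y^2+ux-x^3/3$$
(see [Lev]). These points are *definite folds*, *indefinite folds* and *cusps*, respectively. The image of the singular set is the *graphic*. An *inflection point* is a fold point at which the corresponding edge of the graphic has zero curvature.

**Theorem (Johnson).** *Let Morse functions $f,g$ represent Heegaard splittings of $M$ of genera $p,q$, and suppose that $F=(f,g)$ is stable. Let $c$ be the number of inflection points of negative slope on indefinite fold edges. If $c$ is finite, the splittings have a common stabilization of genus at most $(p+q+c)/2$.*

*Moreover, any two splittings are represented by such a pair with $c$ finite. In particular, they have a common stabilization (the Reidemeister–Singer theorem).*

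### Earlier proofs

Johnson [J1] follows the linear combinations of $f$ and $g$. He assigns splittings to them using Schultens's uniqueness of amalgamation [Sc]. He then uses the Reeb complex of $F$ to examine eight kinds of inflection and two kinds of cusp, and he also treats double tangents. His proof counts "type two" cusps of negative slope in addition to inflection points.

Takao [T] computed the relevant Hessians directly and showed that type two cusps do not occur, which gives the form above. He too relies on [Sc] for the invariance of the splitting along a path of Morse functions.

Laudenbach [La, §2] gave a short Cerf-theoretic proof of the Reidemeister–Singer theorem, which can supply this topological step for generic paths. It moves births along the path, chooses a generic one-parameter family of pseudo-gradients, and reorders critical values with parameters. Juhász, Thurston and Zemke [JTZ] use surfaces transverse to a gradient-like field, and follow them through the bifurcations of generic families of fields.

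Other proofs of the Reidemeister–Singer theorem, such as Lei's short deduction from Waldhausen's theorem [Lei], do not give the bound. Neither does Johnson's later estimate $\frac32p+2q-1$ [J2], since the Theorem gives an isotopy when $c=0$.

### What is new

The contribution is the proof, and its main point is Lemma 1. That lemma compares the splittings coming from two unrelated gradient-like fields directly, without joining the fields by a path. It then suffices to construct one surface at each time and observe that it works at nearby times, after adding explicit tubes at the inflection points.

Handle slides, crossings of critical values, transversality for families of fields, the normal form for births, Reeb complexes and Waldhausen's theorem play no role. Degenerate and simultaneous inflections need no separate treatment.

The linear path is Johnson's idea, and Lemma 3 is essentially due to Johnson and Takao. Surfaces transverse to the flow appear in [JTZ], and behind them lie Conley's attractor–repeller pairs [C].

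Besides the facts above, we use elementary differential topology and the *Morse lemma with a parameter* [H, Appendix C.6]. It says that if $G(x,y,0)$ has a nondegenerate critical point at the origin, then a $w$-dependent change of $(x,y)$ puts $G(x,y,w)$ locally in the form $\pm x^2\pm y^2+k(w)$.

## 2. Adapted regions

Call a smooth function $\varphi$ on $M$ *tame* if each critical point $P$ is the origin of a chart in which
$$\varphi=ax^2+by^2+h(w),\qquad ab\ne0,\qquad h'(w)\neq0\ \text{ for }w\ne0.\tag{1}$$
There are then finitely many critical points, and we fix such a chart at each. Morse functions are tame.

Call a coordinate half-axis *outgoing* if $\varphi$ decreases along it away from $P$. The *index* of $P$ is half the number of outgoing half-axes. For nondegenerate $P$ this is the Morse index. Call $P$ *low* if its index is at most 1.

A *region* is a compact smooth 3-dimensional submanifold of $M$, possibly empty.

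**Definition.** A region $H$ is a *trap* for $\varphi$ if at each point of $\partial H$ there is a vector $\xi$ pointing strictly into $H$ with $d\varphi(\xi)<0$. A trap is *adapted* to $\varphi$ if the critical points it contains are exactly the low ones.

The handlebody $H$ represented by $f$ is adapted to $f$: take $\xi$ to be minus the shared gradient-like field. A trap for $\varphi$ is a trap for all $C^1$-close functions. A region adapted to a Morse function is adapted to all $C^2$-close functions.

A *descending field* is a vector field $X$ with $d\varphi(X)<0$ at regular points, which near each critical point equals the negative Euclidean gradient of (1). Write $X^s$ for its flow. Every orbit converges to a critical point in each direction. A nonconstant orbit *leaves* $P$ if it tends to $P$ as $s\to-\infty$.

By a partition of unity, given finitely many traps with disjoint boundaries, some descending field points into all of them.

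Suppose $X$ points into $H$. Then each orbit crosses $\partial H$ at most once. Also, $X$ points into each region $X^s(H)$, which is isotopic to $H$ and contains the same critical points. Compactness gives two moves.

* *Flowing $H$ backward* ($s\ll0$) makes its interior contain any given compact set whose orbits all enter $H$.
* *Flowing $H$ forward* ($s\gg0$) moves it into any given neighbourhood of its *core* $\bigcap_{s\geq0}X^s(H)$. The core is compact, and consists of the critical points in $H$ and the orbits leaving them.

**Lemma 1.** *Any two regions $H,H'$ adapted to a Morse function $\varphi$ are isotopic.*

*Proof.* Choose descending fields $X,X'$ pointing into $H,H'$. Let $K$ be the core of $H$ for $X$. Let $L$ be the core of $M\setminus\operatorname{int}H'$ for $-X'$, a descending field of $-\varphi$. Then $K$ consists of the critical points of index 0 and 1 and finitely many orbits. Likewise $L$ consists of those of index 2 and 3 and finitely many orbits.

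Thus $K\cap L$ has a compact neighbourhood $N$ without critical points, in which $K$ and $L$ are smooth curves. Since $1+1<3$, an arbitrarily $C^1$-small isotopy supported in $N$ moves $K$ off $L$. Apply it to $H$ and $X$. The field remains descending, because $d\varphi(X)$ was bounded away from zero on $N$. So we may assume $K\cap L=\emptyset$.

Flow $H$ forward along $X$ and $H'$ backward along $X'$, until $H$ and $M\setminus\operatorname{int}H'$ lie in disjoint neighbourhoods of $K$ and $L$. Now $H\subset\operatorname{int}H'$, so a single descending field points into both regions. The compact set $H'\setminus\operatorname{int}H$ has no critical points, so every orbit in it runs from $\partial H'$ to $\partial H$. Hence $H'$ is $H$ with a collar added. ∎

**Lemma 2.** *Every tame function $\varphi$ has an adapted region $H$ and a descending field $X$ pointing into $H$, such that every orbit leaving a critical point of index $3/2$ enters $H$.*

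*Proof.* Near a critical point $P$ the flow is a product of flows on the three axes. This gives three facts.

(a) If $P$ is low, there is an axis that contains all outgoing half-axes, and $X$ strictly decreases the distance to it. The outgoing half-axes are the only orbits leaving $P$.

(b) If $P$ has index $3/2$, then $P$ and the orbits leaving it fill a closed coordinate half-plane near $P$.

(c) If $P$ is not low, then $a<0$ or $b<0$. So orbits tending to $P$ as $s\to+\infty$ eventually lie in a coordinate plane.

We work upward through the critical values, starting with $H=\emptyset$ and any $X$. Let $\ell$ be the next critical value. Suppose that $X$ points into $H$, that the critical points in $H$ are the low ones below level $\ell$, and that the orbits leaving points of index $3/2$ below level $\ell$ enter $H$.

*Directing the orbits into $H$.* Choose $\delta>0$ so that $[\ell-2\delta,\ell)$ contains no critical value. Flow $H$ forward until it lies below $S=\varphi^{-1}(\ell-2\delta)$. The points of $S$ whose orbits enter $H$ form an open set $O$. It is dense in $S$, since by (c) the orbits tending to non-low points have measure zero in $M$.

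By (a) and (b), the orbits leaving points of level $\ell$ and index at most $3/2$ meet $S$ in finitely many disjoint points and compact arcs. An isotopy of $S$ moves all of these into $O$: move one point of each component into $O$, then shrink the arcs. Realize this isotopy by adding to $X$ a field tangent to the level sets and supported in $\varphi^{-1}[\ell-2\delta,\ell-\delta]$ (compare [Mi, Lemma 4.7]). Now all these orbits enter $H$, and nothing has changed below $S$.

*Adding the low points.* Take in turn each low point $P$ of level $\ell$. Flow $H$ backward until the outgoing half-axes enter it inside the chart at $P$. Take the segment of the axis in (a) that contains $P$, ends on $\partial H$ on each outgoing side, and ends just beyond $P$ on each other side. It meets $H$ only at its outgoing ends, because no orbit exits $H$ and $P\notin H$.

Add to $H$ a thin solid cylinder about this segment, cut off by $\partial H$ at the outgoing ends. By (a), $X$ points inward through every face of the union, and it still does after the corners are rounded. The only critical point added is $P$. This completes the inductive step. ∎

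## 3. The segment from $f$ to $g$

Let $f,g$ be Morse functions with $F=(f,g)$ stable, and put
$$\varphi_t=(1-t)f+tg,\qquad 0\le t\le1 .$$
Let $Z\subset M$ be the set of all inflection points of negative slope, definite or indefinite.

**Lemma 3.** *At a fold point where $df\ne0$ there is a chart, independent of $t$, in which the edge of the graphic is a translate of the graph of a function $k$ and, up to a constant depending on $t$,*
$$\varphi_t=t(\pm x^2\pm y^2)+h_t(w),\qquad h_t(w)=(1-t)w+tk(w).\tag{2}$$
*The two signs agree exactly when the fold is definite. The points that are degenerate critical points of some $\varphi_t$ are exactly those of $Z$, and each is critical for just one $t$.*

*Proof.* Let $P$ be a critical point of a nontrivial linear combination $\varphi$ of $f$ and $g$. Then $P$ is a singular point of $F$. In the normal form of §1 we have $\varphi=\lambda(u,v)$ with $d\lambda\ne0$. Since $P$ is critical, $\lambda_u(0)=0$, and so $\lambda_v(0)\ne0$. The quadratic part of $\varphi$ at $P$ is
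$$\tfrac12\lambda_{uu}(0)\,u^2+\lambda_v(0)\cdot\begin{cases}x^2\pm y^2&\text{at a fold,}\\ y^2+ux&\text{at a cusp.}\end{cases}$$
At a cusp this form is nondegenerate. At a fold it is nondegenerate on $\ker dF=\{u=0\}$, and is definite there exactly when the fold is definite.

At a fold with $df\ne0$, apply this to the combination $g-\mu f$ that is critical at $P$. It shows that the restriction of $g$ to the level surface of $f$ has a nondegenerate critical point at $P$. The Morse lemma with parameter $w=f-f(P)$ gives $g=\pm x^2\pm y^2+k(w)$. The singular set is the $w$-axis, and the assertions about the chart follow.

A degenerate critical point of $\varphi_t$ has $0<t<1$, since $f$ and $g$ are Morse. There $df\ne0$, since otherwise $dF=0$. It is not a cusp, so (2) applies. The origin of (2) is a degenerate critical point exactly when $k'(0)=-(1-t)/t$ and $k''(0)=0$. This proves the last assertion. ∎

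## 4. Proof of the bound when $Z$ is finite

A *half-disc* for a region $H$ is an embedded disc $D$, transverse to $\partial H$, such that $\beta=D\cap H$ is an arc of $\partial D$ lying in $\partial H$. To *stabilize* $H$ is to add a thin tube about the complementary arc $\alpha$ of $\partial D$. For a Heegaard splitting this is the usual stabilization. It does not change the number of components of $\partial H$.

Shrinking $D$ toward $\beta$ moves the tube into a collar of $\partial H$, where it is determined up to isotopy by $\beta$. Any two arcs in a connected surface are isotopic. So if $\partial H$ is connected, the result $H^{(n)}$ of $n$ stabilizations is well defined up to isotopy.

Assume in this section that $Z$ is finite. By Lemma 3, $\varphi_t$ is Morse for all but finitely many $t$. At a point of $Z$ we shrink the chart (2) so that $h_t''=tk''$ vanishes only at $w=0$ when $t>0$. Then $h_t'$ has isolated zeros, so every $\varphi_t$ is tame. We use the charts (2) at degenerate critical points.

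**Lemma 4.** *Let $\tau\in[0,1]$, and let $m$ be the number of indefinite points of $Z$ that are critical for $\varphi_\tau$. There are a region $H$ and integers $m^-,m^+\geq0$ with $m^-+m^+\le m$ such that, for $t$ slightly below (respectively above) $\tau$, some region obtained from $H$ by $m^-$ (respectively $m^+$) stabilizations is adapted to $\varphi_t$.*

*Proof.* Take $H$ and $X$ from Lemma 2 for $\varphi_\tau$. For $t$ near $\tau$, the region $H$ is a trap for $\varphi_t$, and each critical point of $\varphi_t$ is near a critical point $P$ of $\varphi_\tau$. In the following cases the critical points near $P$ are low exactly when $P$ is, so they already lie on the correct side of $\partial H$.

* $P$ is nondegenerate.
* $P$ is a definite point of $Z$. Here the sign of $\pm(x^2+y^2)$ in (2) decides whether a critical point is low.
* $P$ is an indefinite point of $Z$ and $k''$ does not change sign. Here the sign of $k''$ decides.

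It remains to treat the indefinite points $P\in Z$ at which $k''$ changes sign. Write $\varphi_t=t(x^2-y^2)+h_t(w)$. After replacing $w$ by $-w$ if necessary, $h_t'$ is decreasing for $w<0$ and increasing for $w>0$. Its minimum is $h_t'(0)=\pm(1-t/\tau)$.

So for $t$ on one side of $\tau$ there is no critical point near $P$. On the other side, where we call $P$ *active*, we have $h_t'(0)<0$. There are then two critical points near $P$, both on the $w$-axis: one of index 1 with $w>0$, and one of index 2 with $w<0$. At time $\tau$ the point $P$ has index $3/2$, so it lies outside $H$, and so do these two points. We must add the first to $H$.

The orbits of $X$ leaving $P$ fill out the half-plane $\{x=0,\ w\le0\}$, and all of them enter $H$. Flow $H$ backward until its interior contains a small semicircle about $P$ in this half-plane. Do this for all such $P$ at once, before choosing $t$. Each orbit from $P$ to the semicircle now crosses $\partial H$ once, transversally. The parts of these orbits up to $\partial H$, together with $P$, therefore form a half-disc for $H$. Its arc $\alpha$ is a segment of the $y$-axis.

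For small fixed $\varepsilon>0$, let $T_P$ be the tube
$$|x|\le\varepsilon,\qquad 0\le w\le\varepsilon$$
running alongside $\alpha$ and cut off at both ends by $\partial H$. Sliding it by $\varepsilon/2$ in the $w$-direction centres it on $\alpha$, so adding $T_P$ stabilizes $H$.

Let $t$ be close to $\tau$, with $P$ active. Then $h_t'(0)<0<h_t'(\varepsilon)$, so
$$-\nabla\varphi_t=\bigl(-2tx,\ 2ty,\ -h_t'(w)\bigr)$$
points into $T_P$ through its four long faces. Near $T_P$ it also points into $H$, being close to $X$. Hence $H\cup T_P$, with corners rounded, is a trap for $\varphi_t$. It contains the new point of index 1 and not the one of index 2.

Adding the tubes of all active points therefore gives a region adapted to $\varphi_t$. The tubes and half-discs of different points lie in disjoint charts, so each tube is one stabilization. Each $P$ is active on only one side of $\tau$, so $m^-+m^+\le m$. ∎

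We now prove the bound. The non-Morse times $\tau_1<\dots<\tau_r$ cut $[0,1]$ into intervals $I_0,\dots,I_r$. For $t\in I_i$ an adapted region exists by Lemma 2, remains adapted at nearby times, and is unique up to isotopy by Lemma 1. So its isotopy class $A_i$ is constant on $I_i$. The classes $A_0$ and $A_r$ are the given splittings.

By Lemma 4, $A_{i-1}$ and $A_i$ arise from one region by $m_i^-$ and $m_i^+$ stabilizations. All these regions have connected boundary, because $A_0$ does. Hence
$$A_{i-1}^{(m_i^+)}=A_i^{(m_i^-)}\quad(1\le i\le r),\qquad\text{and so}\qquad A_0^{(n^+)}=A_r^{(n^-)},\quad n^\pm=\sum_i m_i^\pm .$$
Each point of $Z$ is critical at only one time, so $n^++n^-\le c$. The genus of this common stabilization is
$$p+n^+=q+n^-=\frac{p+q+n^++n^-}{2}\le\frac{p+q+c}{2}.\qquad∎$$

## 5. Making $Z$ finite

Johnson's proof starts by putting $f,g$ in general position so that there are finitely many inflection points. We check that $Z$ can be made finite, and that a finite $c$ need not change in the process.

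The set of pairs $(P,t)$ with $P$ a degenerate critical point of $\varphi_t$ is closed in $M\times[0,1]$. By Lemma 3, $Z$ is therefore compact, and it stays in any given neighbourhood of itself when $F$ is slightly perturbed. The type of a fold is locally constant, so the definite and indefinite parts of $Z$ are both compact.

Suppose $c$ is finite. Choose open neighbourhoods $U$ of the definite part and $V$ of the indefinite part, with disjoint closures. Take $U$ so small that $df\ne0$ on $U$ and all singular points in $U$ are definite folds. Let $\chi$ be smooth, equal to 1 on $U$ and 0 on $V$, and replace $g$ by
$$g+\varepsilon\chi f^2 .$$
For small $\varepsilon$ this function is Morse, the handlebody adapted to $g$ is still adapted, the pair is stable, and the new set $Z$ lies in $U\cup V$.

Nothing changes in $V$. In $U$ the fold curves and their types are unchanged, while the function $\kappa=d^2g/df^2$ on these curves becomes $\kappa+2\varepsilon$. By Sard's theorem we may take $-2\varepsilon$ to be a regular value of $\kappa$. Then the new set $Z\cap U$ is discrete and compact, hence finite, and $c$ is unchanged. Section 4 used only that the two given handlebodies are adapted, so it now proves the bound.

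Finally, given any two splittings, represent them by Morse functions that need no rearranging. Small perturbations of these represent the same splittings, so we may take $F$ stable. Repeat the argument with $\chi\equiv1$, $V=\emptyset$, and $U$ a neighbourhood of all of $Z$ containing no cusps and no critical points of $f$. This makes $Z$, and hence $c$, finite. The Theorem is proved. ∎
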